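# Monotone Games Without a Common Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous best-response algorithms are known to solve Nash Equilibrium Problems (NEPs) that satisfy a diagonal dominance condition. For general monotone NEPs, the available methods rely on a common clock, on signaling, or on random activation of the players. We study what can be done when each player observes only its own cost function and the updating schedule is adversarial. Under *total* asynchrony we show that diagonal dominance is the exact limit. A deterministic rule with arbitrary memory that solves all weakly coupled games must fail for every linear coupling that violates the condition. Under *partial* asynchrony, where update gaps and delays are at most $B$, we solve *every* Lipschitz monotone NEP that has a solution. The method is a single-loop proximal best response centered at a heavy-tailed average of the player's own past strategies. Its residual after $n$ steps is $O(n^{-c/\log^2B})$, and a variant selects the equilibrium nearest to a prescribed profile. The order of the exponent is optimal among smooth time-invariant rules. For such rules, halving the error in games with condition number $\kappa\ge B$ takes $\kappa^{\Theta(\log^2B)}$ steps when $B$ is large, whereas a common clock gives $O(B\kappa)$.

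## 1 Introduction and Motivation

Consider $I$ players, where player $i$ solves
$$\underset{x_i\in\mathcal Q_i}{\text{minimize}}\quad f_i(x_i,x_{-i}). \tag{1}$$
In the wireless applications of this model, a user can measure the interference it receives, and hence knows its own cost as a function of its own strategy. It typically knows little else. It may not know how many other users there are or how often they update, and it may have no way to send them messages.

Scutari, Facchinei, Pang, and Palomar [1] gave two kinds of distributed methods for (1). For a diagonally dominant class, the $P_\Upsilon$ NEPs, they proved that best responses converge under total asynchrony, with no signaling. For monotone NEPs, which may have many equilibria, they used an outer proximal loop. The players must then agree on when to move the proximal centers, which requires signaling. They suggested a heuristic that avoids this exchange, without a convergence guarantee [1, Sec. 4.2].

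This leaves a basic question. *Can monotone games be solved asynchronously with no signaling at all, and at what cost?*

### 1.1 Literature review

The distinction between total and partial asynchrony is classical [2]. Chazan and Miranker [3] proved that the particular iteration $x\leftarrow\mathbf Mx+b$ tolerates total asynchrony exactly when $\rho(|\mathbf M|)<1$. Their theorem does not exclude other algorithms for the same problem.

For convex minimization, partial asynchrony is handled by a small step size [2]. For games, the guarantees under deterministic schedules assume much more than monotonicity. Lei, Shanbhag, Pang, and Sen [4] require strict diagonal dominance. Wang, Yi, Zavlanos, and Johansson [5], whose setting is closest to ours, require quasidominance.

Other methods cover monotone or strongly monotone games with additional resources. Those of [6, 7] use random activation and exchange auxiliary variables. Those of [8, 9] allow deterministic schedules, but contain a coordination step that aggregates information over the blocks.

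Impossibility theorems are known for uncoupled dynamics in finite games [10], and for asynchronous dynamics with limited recall and several stable states [11]. Lower bounds for time-invariant linear methods in synchronous monotone games appear in [12].

### 1.2 Main contributions

1. **Total asynchrony.** The condition of [1] and [3] is necessary for *all* deterministic signaling-free rules that do not know the number of players (Theorem 1).

2. **Partial asynchrony.** One signaling-free rule solves all Lipschitz monotone NEPs that have a solution (Theorem 2). Depending on its weights, it either has a polynomial last-iterate rate or performs equilibrium selection. When each measurement refers to a single instant, neither its parameters nor its rate depend on the number of players. We know of no earlier guarantee of this kind.

3. **The price of asynchrony.** We prove a matching lower bound for smooth time-invariant rules with unlimited memory (Theorem 4). In particular, no such rule has complexity polynomial in $B$ and $\kappa$.

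Several ingredients are borrowed. Heavy-tailed memory is a discrete form of a fractional time derivative, which has been studied for accretive operators [13] and in evolutionary games [14]. Applying monotonicity to time-shifted copies of one trajectory follows the multiplier method of Zames and Falb [15]. The logarithmic loss under a change of clock comes from a Rademacher–Menshov decomposition, and our hard game is modeled on the Hilbert-matrix example showing that this decomposition is sharp [16].

Sec. 2 describes the model, Sec. 3 states the results, and Sec. 4 applies them to interference channels. The proofs are in the appendices.

## 2 Nash Equilibrium Problems Without Signaling

### 2.1 Problem class

Each $\mathcal Q_i$ is a nonempty closed convex subset of a Euclidean space, and each $f_i(\cdot,x_{-i})$ is convex and continuously differentiable. Put $\mathcal Q=\prod_i\mathcal Q_i$ and $F=(\nabla_{x_i}f_i)_i$. Let $\mathcal A=F+N_{\mathcal Q}$, where $N_{\mathcal Q}$ is the normal cone. The Nash Equilibria (NE) are the zeros of $\mathcal A$, and we denote their set by $\mathrm{SOL}$.

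**Assumption 1.** $F$ is monotone and $L$-Lipschitz on $\mathcal Q$, and $\mathrm{SOL}\neq\emptyset$.

We measure accuracy by $\operatorname{res}(x)=\operatorname{dist}(0,\mathcal A(x))$. If $F$ is $\mu$-strongly monotone, the unique NE $x^\star$ satisfies $\|x-x^\star\|\le\operatorname{res}(x)/\mu$, and we write $\kappa=L/\mu$.

### 2.2 Schedules and rules

Let $x(n)$ be the profile at time $n=0,1,\dots$. Player $i$ updates at the times in a set $\mathcal T_i$. At $n\in\mathcal T_i$ it observes the function
$$f_i\big(\,\cdot\,,(x_j(t^i_j(n)))_{j\ne i}\big),\qquad 0\le t^i_j(n)\le n, \tag{2}$$
and chooses $x_i(n+1)$. At other times $x_i(n+1)=x_i(n)$.

A schedule is *totally asynchronous* if every $\mathcal T_i$ is infinite and $t^i_j(n)\to\infty$. This is the model of [1].

A schedule is a *$B$-schedule* if any $B$ consecutive times contain an element of each $\mathcal T_i$, and $t^i_j(n)>n-B$. This is partial asynchrony in the sense of [2].

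A schedule is *coherent* if $t^i_j(n)$ does not depend on $j$, as when a receiver measures the total interference at one instant.

A *rule* for player $i$ is a deterministic map from its initial strategy and its list of observations (2) to its next strategy. It may depend on the label $i$, on $\mathcal Q_i$, and on constants describing the problem class. It does not see $n$, the schedule, or the number of players. No continuity is assumed, so a rule may try to hide messages in its strategies.

## 3 Distributed Algorithms and Their Limits

### 3.1 Total asynchrony

Consider games with
$$\mathcal Q_i=\mathbb R,\qquad f_i(x)=\tfrac12x_i^2-u_i(x_{-i})\,x_i,\qquad x(0)=0. \tag{3}$$
An observation amounts to the number $u_i$, which is also the best response. Call such a game *$\delta$-coupled* if the $u_i$ are smooth and $\sum_{i\ne j}\sup|\partial_ju_i|\le\delta$.

**Theorem 1.** *Fix a rule for each label $i=1,2,\dots$. Suppose that, for some $\delta\in(0,1)$, these rules converge to the NE of every $\delta$-coupled game under every totally asynchronous schedule. Let $\mathbf M$ be any real square matrix with zero diagonal and $\rho(|\mathbf M|)\ge1$. Then, in the game (3) with $u(x)=\mathbf Mx+\mathbf 1$, the iterates fail to converge under some totally asynchronous schedule.*

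**Proof.** See Appendix A. ∎

For these linear couplings, $\rho(|\mathbf M|)<1$ is precisely the $P_\Upsilon$ condition, under which plain best responses converge [1, Sec. 4.1]. The threshold is therefore exact. Strong monotonicity does not help: the two-player game with $M_{12}=-M_{21}=1$ has $\kappa=\sqrt2$ and $\rho(|\mathbf M|)=1$.

### 3.2 A long-memory proximal algorithm for monotone NEPs

Let $X_i(a)$ be the strategy of player $i$ after $a$ of its own updates, with $X_i(a)=x_i(0)$ for $a\le0$. Choose weights
$$1=W_0>W_1>\cdots\to0,\qquad q_k:=W_k-W_{k+1}\le\gamma W_k. \tag{4}$$

---

**Algorithm 1: Long-Memory Proximal Best Response (player $i$)**

**Data:** $\tau>0$ and weights satisfying (4).

**(S.0)** Choose $x_i(0)\in\mathcal Q_i$ and set $a=1$.

**(S.1)** Compute the center
$$y=\sum_{k\ge0}q_k\,2^{-k}\sum_{l=1}^{2^k}X_i(a-l).$$

**(S.2)** At the next update, let $\hat f$ be the observed function (2), and play
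$$X_i(a)=\operatorname*{argmin}_{x_i\in\mathcal Q_i}\Big\{\hat f(x_i)+\frac\tau2\|x_i-y\|^2\Big\}.$$

**(S.3)** Set $a\leftarrow a+1$ and go to (S.1).

---

The center moves at every update, so there is no outer iteration to agree on. Its weight is spread thinly over all time scales, and a change of clock speed displaces only a small part of that weight.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let Assumption 1 hold, and run Algorithm 1 under a $B$-schedule with $B\ge2$. Put $\Lambda=L$ if the schedule is coherent, and $\Lambda=\sqrt I\,L$ otherwise. Suppose that*
$$\gamma\le c/\log^2B,\qquad \tau\ge CB\Lambda,$$
*and let $D=\operatorname{dist}(x(0),\mathrm{SOL})+\|F(x(0))\|/L$. Then the iterates are bounded, each of their limit points is a NE, and*
$$\operatorname{res}(x(n))\le C\tau\sqrt B\,D\;W_{\lceil\log_2n\rceil}\qquad(n\ge B). \tag{5}$$
*Moreover:*

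**(a)** *If $W_k=(1-\gamma)^k$, then $\operatorname{res}(x(n))\le C\tau\sqrt B\,D\,n^{-\gamma}$ for $n\ge B$.*

**(b)** *If $q_k/W_k\to0$, as for $W_k=1/(1+\gamma k)$, then $x(n)$ converges to the NE nearest to $x(0)$.*

**Proof.** See Appendix B. ∎

**Remark 3 (On equilibrium selection).** The limit in (b) does not depend on the schedule. By starting from a preferred profile $\bar x\in\mathcal Q$, the players minimize $\|x-\bar x\|^2$ over $\mathrm{SOL}$ without exchanging any message.

### 3.3 The price of asynchrony

For $\kappa=L/\mu\ge4$, let $\mathcal G(\mu,L)$ consist of the games with any number of players,
$$\mathcal Q_i=\mathbb R,\qquad f_i(x)=\mu x_i^2+g_i\,x_i,\qquad g_i=\sum_{j\ne i}C_{ij}x_j+b_i,\qquad x(0)=0,$$
for which $F$ is $\mu$-strongly monotone and $L$-Lipschitz. An observation amounts to the number $g_i$.

A rule, common to all players, is *smooth and time-invariant* if after the observations $g(0),\dots,g(a-1)$ it plays
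$$\Phi\big(g(a-1),\dots,g(0),0,0,\dots\big).$$
Here $\Phi$ is a fixed function on finitely supported sequences, and its restriction to each $\mathbb R^a$ is differentiable at the origin. It may depend on $\mu$, $L$, and $B$. The class contains Algorithm 1. It also contains best-response, proximal, gradient, momentum, and optimistic methods with fixed parameters.

The *halving time* of a rule is the least $T$ such that $\|x(n)-x^\star\|\le\frac12\|x^\star\|$ for all $n\ge T$, all games in $\mathcal G(\mu,L)$, and all coherent $B$-schedules. Let $T^\star(B,\kappa)$ be its minimum over smooth time-invariant rules.

**Theorem 4.** *There are absolute constants $c,C,B_0>0$ such that, for $\kappa\ge B\ge B_0$,*
$$\kappa^{\,c\log^2B}\le T^\star(B,\kappa)\le\kappa^{\,C\log^2B}.$$
*The lower bound holds even if only periodic schedules without delays are allowed.*

**Proof.** In these games $D\le2\|x^\star\|$. Take the largest $\gamma$ and the smallest $\tau$ allowed in Theorem 2(a). The halving time is then at most $\lceil(C'B^{3/2}\kappa)^{1/\gamma}\rceil$ for an absolute constant $C'$. For the lower bound, see Appendix C. ∎

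**Remark 5 (On the value of a clock).** Players who can read $n$ can simulate one synchronous iteration in $3B$ steps: they move, wait out the delays, and observe. The extragradient method [17] then halves the error in $O(B\kappa)$ steps. Thus losing the clock changes the exponent of $\kappa$.

**Remark 6 (On the convergence rate).** Suppose a smooth time-invariant rule had a bound $\operatorname{res}(x(n))\le C_BLD\,n^{-\gamma'}$ for all monotone games. Its halving time would be $O_B(\kappa^{1/\gamma'})$. Letting $\kappa\to\infty$ in Theorem 4 gives $\gamma'=O(1/\log^2B)$. The exponent in Theorem 2(a) therefore has the best possible order in this class.

## 4 Games Over Interference Channels Revisited

The SISO and MIMO rate-maximization games of [1, Sec. 2] have compact convex strategy sets. In the MIMO case, these lie in the real Euclidean space of Hermitian matrices. The noise covariances are positive definite, so $F$ is Lipschitz. A user obtains (2) from its own channel and its measured interference-plus-noise covariance. Theorem 2 therefore gives the following.

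**Corollary 7.** *Suppose that one of these games is monotone, and choose the parameters as in Theorem 2(b). Under every $B$-schedule, Algorithm 1 converges to the NE nearest to the initial allocation, using only local measurements.*

In the SISO case, step (S.2) is the multi-level waterfilling problem of [1, Sec. 6.1.1].

## 5 Conclusions

Without signaling, total asynchrony confines every deterministic rule to the diagonal dominance threshold. Partial asynchrony allows all Lipschitz monotone games with an equilibrium to be solved. For smooth time-invariant rules, its cost is $\kappa^{\Theta(\log^2B)}$.

The constants have not been optimized, and both negative results use games with many players. We do not know whether nonsmooth or time-varying rules can improve the exponent in Theorem 4.

## Appendix A: Proof of Theorem 1

We first show that the rules must eventually best respond to a frozen observation, whatever the preceding history.

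**Lemma 8.** *For every label $i$ and all reals $v_1,\dots,v_m$, the responses of rule $i$ to the observations $v_1,\dots,v_m,v_m,v_m,\dots$ converge to $v_m$.*

**Proof.** Put $v_0=0$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Consider $i+m$ players with
$$u_j\equiv Z\quad(j\ne i),\qquad u_i=\sum_{l=1}^m(v_l-v_{l-1})\,\chi(x_{i+l}/Z).$$
For large $Z$ this game is $\delta$-coupled. Its NE has $x_i=v_m$ and $x_j=Z$ for $j\ne i$. The successive strategies of a player $j\ne i$ do not depend on the schedule, and by hypothesis they converge to $Z$.

Use the following schedule without delays. For $l=1,\dots,m$, update player $i+l$ until its current strategy and all its future strategies exceed $Z/2$, and then update player $i$ once. Afterwards, update everybody at every step. Player $i$ observes exactly the stated sequence, and by hypothesis its strategies converge to $v_m$. ∎

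We can now imitate the construction of [3]. By the Perron–Frobenius theorem, there is $w\ne0$ with $0\le w_i\le\frac12$ and $|\mathbf M|w\ge w$. We build a schedule in phases $p=0,1,\dots$. In phase $p$, every player updates and holds two strategies $x_i^-\le x_i^+$ with
$$x_i^+-x_i^-\ge(\tfrac12+2^{-p-1})\,w_i. \tag{6}$$

In phase $0$, show every player the initial profile until its strategy exceeds $\frac12$. This happens by Lemma 8, and we take $x_i^-=0$.

In phase $p+1$, treat the players in turn. Show player $i$ repeatedly the combination of phase-$p$ strategies $x_j^\pm$ that maximizes $u_i$, and then the combination that minimizes it. These two values of $u_i$ differ by
$$\sum_j|M_{ij}|(x_j^+-x_j^-)\ge(\tfrac12+2^{-p-1})\,w_i.$$
If $w_i>0$, Lemma 8 lets us continue until the player is within $2^{-p-3}w_i$ of each value. This gives (6) for $p+1$. If $w_i=0$, any two updates suffice.

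Phase $p+1$ uses only information from phase $p$, so the schedule is totally asynchronous. By (6), the iterates do not converge. ∎

## Appendix B: Proof of Theorem 2

Here and in Appendix C, $\lesssim$ hides absolute constants. Rounding $B$ up, assume $B=2^\beta$ with $\beta\ge1$ an integer. Put $\alpha=1/(4\beta)$, so that $B^\alpha=2^{1/4}$. For small $c$ we have $\gamma\le\alpha/4$, and (4) gives
$$W_k\le2^{\alpha(j-k)/2}\,W_j\qquad(k\le j). \tag{7}$$

### B.1 The iteration in global time

Let $\theta_i(n)=|\mathcal T_i\cap[0,n)|$ for $n\ge0$, and $\theta_i(n)=n$ for $n<0$. This map is nondecreasing and onto $\mathbb Z$, and it takes each value at most $B$ times.

For $l\ge1$, let $\varphi_{i,l}(n)$ be the first time at which $\theta_i$ equals $\theta_i(n)-l$. Each $\varphi=\varphi_{i,l}$ is nondecreasing, takes each value at most $B$ times, and satisfies
$$0<n-\varphi(n)<2lB,\qquad \varphi(n)-\varphi(n-r)\le Br. \tag{8}$$
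For a sequence of profiles $g$, define
$$(S_lg)_i(n)=g_i(\varphi_{i,l}(n)),\qquad Y_k=2^{-k}\sum_{l=1}^{2^k}S_l,\qquad \Delta_rg(n)=g(n)-g(n-r).$$
Put $z(n)=x(n)-x(0)$ for $n\ge0$, and $z(n)=0$ for $n<0$. Then
$$d=\sum_kq_k(z-Y_kz)$$
is the difference between each current strategy and the center that produced it. Optimality in (S.2) gives
$$v(n):=-\tau d(n)+e(n)+s(n)\in\mathcal A(x(n))\qquad(n\ge0), \tag{9}$$
with $e$ and $s$ defined as follows.

- If player $i$ has updated, then $s_i(n)=0$, and $e_i(n)$ is $F_i(x(n))$ minus the gradient at $x_i(n)$ of its last observation.
- Otherwise, $s_i(n)=F_i(x(0))$ and $e_i(n)=F_i(x(n))-F_i(x(0))$.

Thus $s(n)=0$ for $n\ge B$. Set $e=s=v=0$ at negative times.

All the information in use at time $n$ dates from after $n-2B$. Consequently,
$$\|e(n)\|\le2\Lambda\sum_{n-2B<m\le n}\|\Delta_1z(m)\|. \tag{10}$$
Indeed, each $\|e_i(n)\|$ is at most $L$ times the sum in (10), which settles the general case. For a coherent observation dating from time $t$,
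$$\|e_i(n)\|\le\|F_i(x(n))-F_i(x(t))\|+L\|x_i(n)-x_i(t)\|.$$
Bound both terms by the sums of their one-step increments over $(n-2B,n]$, and apply Minkowski's inequality over $i$. This gives (10) with $\Lambda=L$.

### B.2 The effect of a change of clock

Fix a horizon $N\ge0$ and consider only times $n\le N$. For $h\ge1$, put
$$\omega_h(n)=(1+|n|/h)^\alpha,\qquad \|g\|_h^2=\sum_{n\le N}\omega_h(n)^2\|g(n)\|^2,\qquad M=\sup_{r\in\mathbb N}\frac{\|\Delta_rz\|_r}{\sqrt r}.$$
The number $M$ is finite because $z$ vanishes at negative times. The weights satisfy
$$\omega_h(n)\le\big[(1+|n-n'|/h)\max(1,h'/h)\big]^\alpha\,\omega_{h'}(n'). \tag{11}$$
So a shift, or a change of scale, by a fixed power of $B$ relative to $h$ costs only an absolute constant. In particular, $\|\Delta_rg\|_r\lesssim\|g\|_r$.

For $h$ a power of two, let $P_h$ average over the blocks $(N-(j+1)h,\,N-jh]$, $j\ge0$. On a block, the sum of squared deviations from the mean equals $h^{-1}\sum_{n'<n}\|z(n)-z(n')\|^2$. Hence
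$$\|z-P_hz\|_h^2\lesssim h^{-1}\sum_{r<h}\|\Delta_rz\|_r^2\le hM^2. \tag{12}$$

**Lemma 9.** *For integers $l,r\ge1$ and $k\ge0$:*

1. $\|z-S_lz\|_l\lesssim B\sqrt l\,M$.
2. $\|\Delta_rS_lz\|_r\lesssim\beta\sqrt r\,M$ *if* $l\le B^4r$.
3. $\|\Delta_rY_kz\|_r\lesssim B\,(r/2^k)^{1/4}\sqrt r\,M$ *if* $2^k\ge r$.

**Proof.** *Part 1.* Take a power of two $H\in[2lB,4lB)$ and put $g=z-P_Hz$. Since each $\varphi$ is at most $B$-to-one, (11) and (12) give $\|g-S_lg\|_H\lesssim\sqrt{BH}\,M$.

By (8), the times $n$ and $\varphi(n)$ lie in equal or adjacent $H$-blocks. So each player's component of $(P_Hz-S_lP_Hz)(n)$ is either zero or the average of $\Delta_Hz_i$ over the block of $n$. The $H$-norm of this sequence is therefore $\lesssim\sqrt H\,M$. Finally, $\|\cdot\|_l\lesssim\|\cdot\|_H$.

*Part 2.* Take a power of two $H\in[Br,2Br)$ and put $h_0=\max(1,H/(2B^2))$. Summing over powers of two, write
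$$z=(z-P_{h_0}z)+\sum_{h_0\le h<H}(P_h-P_{2h})z+P_Hz.$$
There are at most $2\beta+3$ terms. We show that each term $g$ satisfies $\|\Delta_rS_lg\|_r\lesssim\sqrt r\,M$. All shifts below are $O(B^5r)$ and all scales are $O(Br)$, so (11) costs a constant.

The first term vanishes if $h_0=1$. Otherwise $h_0\le r/B$, and its contribution is $\lesssim\sqrt{Bh_0}\,M\le\sqrt r\,M$.

A middle term $g$ is constant on $h$-blocks, and $\|g\|_h\lesssim\sqrt h\,M$ by (12). Fix a player and a block $J$. Since $\varphi$ is nondecreasing, there are at most $2r$ times $n$ for which exactly one of $\varphi(n)$ and $\varphi(n-r)$ lies in $J$. Only at these times does the value of $g_i$ on $J$ contribute. Summing over blocks and players gives
$$\|\Delta_rS_lg\|_r^2\lesssim(r/h)\|g\|_h^2\lesssim rM^2.$$

For the last term, $\varphi(n)$ and $\varphi(n-r)$ lie in equal or adjacent $H$-blocks. Each block boundary separates them for at most $r$ times $n$. The jump of $P_Hz$ at that boundary is a block average of $\Delta_Hz$. The squared contribution is thus $\lesssim(r/H)\|\Delta_Hz\|_H^2\le rM^2$.

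*Part 3.* Put $a=2^k$. The $i$-th component of $\Delta_1Y_kz(n)$ is either zero or $a^{-1}(z-S_az)_i(n-1)$. By Part 1,
$$\|\Delta_rY_kz\|_r\lesssim\frac ra\|z-S_az\|_r\lesssim\frac ra\Big(\frac ar\Big)^{\alpha}B\sqrt a\,M.$$
The claim follows because $\alpha\le\frac14$. ∎

### B.3 A uniform bound on the increments

**Lemma 10.** *$M\lesssim D$, uniformly in $N$.*

**Proof.** Fix $r$, and put $k_r=\lfloor\log_2r\rfloor$ and $j=\max(0,k_r-2\beta)$. Since $\sum_{k\ge j}q_k=W_j$,
$$\Delta_rd=W_j\Delta_rz+R,\qquad R=\sum_{k<j}q_k\Delta_r(z-Y_kz)-\sum_{k\ge j}q_k\Delta_rY_kz.$$
We bound the $r$-norm of the $k$-th term of $R$ in three ranges.

- For $k<j$, Lemma 9(1) and (7) give $\lesssim\gamma W_j\sqrt r\,M\,2^{-(1-\alpha)(j-k)/2}$.
- For $j\le k\le k_r+4\beta$, Lemma 9(2) gives $\lesssim\gamma\beta W_j\sqrt r\,M$. There are at most $6\beta+1$ such terms.
- For $k>k_r+4\beta$, Lemma 9(3) gives $\lesssim\gamma W_j\sqrt r\,M\,2^{-(k-k_r-4\beta)/4}$.

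Therefore
$$\|R\|_r\lesssim\gamma\beta^2\,W_j\sqrt r\,M. \tag{13}$$

Let $x^\star$ be the NE nearest to $x(0)$. Put $\tilde x(n)=x(n)$ for $n\ge0$, and $\tilde x(n)=x^\star$ for $n<0$. Then $v(n)\in\mathcal A(\tilde x(n))$ for all $n$, so $\langle\Delta_rv(n),\Delta_r\tilde x(n)\rangle\ge0$. Also,
$$\Delta_r\tilde x=\Delta_rz+(x(0)-x^\star)\mathbf 1_{[0,r)}.$$
Substituting (9) and using the Cauchy–Schwarz inequality, we obtain
$$\|\Delta_rz(n)\|\le2D\,\mathbf 1_{[0,r)}(n)+\frac{\|R(n)\|}{W_j}+\frac{\|\Delta_re(n)\|+\|\Delta_rs(n)\|}{\tau W_j}.$$

By (10), $\|e\|_r\le\|e\|_1\lesssim B\Lambda M$. Moreover, $\|s\|_r\lesssim\sqrt B\,LD$, and $W_j\sqrt r\ge1$ by (7). Take the $r$-norm, divide by $\sqrt r$, and take the supremum over $r$:
$$M\lesssim D+\big(\gamma\beta^2+B\Lambda/\tau\big)M.$$
For small $c$ and large $C$, the last term is absorbed on the left. ∎

### B.4 The last iterate

Fix $n\ge B$ and take $N=n$. Let $\bar z_h$ be the average of $z$ over $(n-h,n]$. The difference $\bar z_h-\bar z_{2h}$ is half the average of $\Delta_hz$ over this interval. By Lemma 10, its norm is $\lesssim D(h/n)^\alpha$. Summing over powers of two gives
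$$\|z(n)-\bar z_H\|\lesssim\beta D\,(H/n)^\alpha.$$

Take $H=2^{k+1}B$. For each $i$, the times $\varphi_{i,l}(n)$ with $l\le2^k$ are distinct and lie in $(n-H,n]$. Jensen's inequality and (12) give
$$\|Y_kz(n)-\bar z_H\|^2\le2^{-k}\sum_{n-H<m\le n}\|z(m)-\bar z_H\|^2\lesssim BD^2(H/n)^{2\alpha}.$$
With $K=\lceil\log_2n\rceil$, it follows that
$$\|z(n)-Y_kz(n)\|\lesssim\sqrt B\,D\,2^{-\alpha(K-k)}\qquad(k\le K). \tag{14}$$

For $k\ge K$ we have $Y_kz(n)=2^{K-k}Y_Kz(n)$, because no player has made more than $2^K$ updates. Put
$$\bar q=\sum_{k\ge K}q_k2^{K-k}\le2\gamma W_K,\qquad \varepsilon_n=\tau(W_K-\bar q)\in[\tau W_K/2,\ \tau W_K].$$
Then
$$d(n)=(W_K-\bar q)z(n)+\sum_{k<K}q_k(z-Y_kz)(n)+\bar q\,(z-Y_Kz)(n).$$
By (10) and Lemma 10, $\|e(n)\|\lesssim\tau D\,2^{-\alpha K}$. Combining this with (7), (9), and (14), we obtain
$$-\varepsilon_n\big(x(n)-x(0)-p(n)\big)\in\mathcal A(x(n)), \tag{15}$$
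where
$$\|p(n)\|\lesssim\sqrt B\,D\Big(2^{-\alpha K/2}+\sum_{k\ge0}\frac{q_k}{W_k}\,2^{-\alpha|K-k|/2}\Big). \tag{16}$$

Let $x_\varepsilon$ solve $0\in\mathcal A(x)+\varepsilon(x-x(0))$. The Tikhonov regularization theorem [18, Sec. 12.2] states that, for continuous monotone $F$ with $\mathrm{SOL}\ne\emptyset$, one has $\|x_\varepsilon-x(0)\|\le\|x^\star-x(0)\|$ and $x_\varepsilon\to x^\star$ as $\varepsilon\downarrow0$. By (15) and monotonicity,
$$\|x(n)-x_{\varepsilon_n}\|\le\|p(n)\|.$$

Since $q_k/W_k\le\gamma\le\alpha$, (16) gives $\|p(n)\|\lesssim\sqrt B\,D$. Hence $\|x(n)-x(0)\|\lesssim\sqrt B\,D$, and (15) yields (5). Every limit point is a NE because $\mathcal A$ has a closed graph.

Part (a) follows from $(1-\gamma)^K\le n^{-\gamma}$. In part (b), the right side of (16) tends to zero, so $x(n)\to x^\star$. ∎

## Appendix C: Proof of the Lower Bound in Theorem 4

We attach to a rule a gain $\Gamma(s)$ at each time scale $s$. To halve the error, the gain must grow to order $\kappa$. If it grows too quickly, a wave of fast updates traveling around a ring of players causes divergence.

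### C.1 Preliminary reductions

Rescale the costs so that $L=2$. Suppose that a rule has finite halving time $T$ over periodic $B$-schedules without delays.

Taking $b=0$ shows that $\Phi(0)=0$. Replace $b$ by $\epsilon b$, divide the trajectory by $\epsilon$, and let $\epsilon\to0$. The same guarantee then holds for the linearized rule
$$X(a)=-\sum_{l\ge1}k_l\,g(a-l), \tag{17}$$
where $X(a)$ is the strategy in force when $g(a)$ is observed. Put $S(a)=\sum_{l\le a}k_l$. The one-player game gives
$$\kappa/8\le S(a)\le3\kappa/8\qquad(a\ge T). \tag{18}$$
In particular, the $k_l$ are bounded.

Call a real matrix $\mathbf C$ *admissible* if $\mathbf C+\mathbf C^T\succeq0$ and $\|\mathbf C\|\le1$. Its diagonal need not vanish. Nevertheless, the loop $g=\mathbf Cx+b$ is realized by a game in $\mathcal G(\mu,2)$. Take $m\ge1+1/\mu$ copies of each player, with coupling matrix
$$\mathbf C\otimes\frac{\mathbf 1\mathbf 1^T-\mathbf I}{m-1}.$$
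This matrix has zero diagonal, norm at most $1$, and symmetric part $\succeq-\mu\mathbf I$. Copies with the same schedule and the same $b_i$ move identically and observe $(\mathbf Cx+b)_i$. Thus every admissible loop, started from rest under a periodic $B$-schedule, has bounded trajectories.

**Lemma 11.** *Let $\mathbf C$ be admissible. Let $(x(n))_{n\in\mathbb Z}$ satisfy (17) with $g=\mathbf Cx$, under a two-sided periodic $B$-schedule without delays. If $\sum_{n<0}\|x(n)\|<\infty$, then $\|x(n)\|=O(n)$ as $n\to\infty$.*

**Proof.** For $n\ge0$ write $x=x'+x''$, where $x'$ is the contribution to (17) of the observations made before time $0$. The sequence $x'$ is bounded. The sequence $x''$ is the trajectory from rest with the bounded, time-dependent forcing $b(n)=\mathbf Cx'(n)$.

Up to time $n$, this forcing is a sum of $n+1$ constant forcings of bounded size, switched on at times $0,\dots,n$. By time invariance, each produces a trajectory from rest under one of finitely many shifted schedules. These trajectories are uniformly bounded, and linearity gives the claim. ∎

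For $|\zeta|<1$, put $k(\zeta)=\sum_lk_l\zeta^l$ and $h=1+k$. Then
$$\operatorname{Re}h>0. \tag{19}$$
Otherwise $\operatorname{Re}k(\zeta)\le-1$ for some $\zeta\ne0$. Multiplication by $-1/k(\zeta)$ on $\mathbb C\cong\mathbb R^2$ is then admissible, and $x(n)=\zeta^{-n}$ is a synchronous solution contradicting Lemma 11.

Since $h(0)=1$, Carathéodory's inequality for functions with positive real part gives $|k_l|\le2$. For integers $s\ge1$, define $\Gamma(s)=h(e^{-1/s})>0$. Then
$$\Gamma(s)\le3s,\qquad \Gamma(T^2)\ge\kappa/22. \tag{20}$$
The first bound follows from $|k_l|\le2$. For the second, take $\zeta=e^{-1/T^2}$ and use (18) and $|S(a)|\le2a$:
$$k(\zeta)=(1-\zeta)\sum_aS(a)\zeta^a\ge\frac\kappa8\zeta^T-(1-\zeta)T^2\ge\frac{\kappa}{8e}-1.$$

### C.2 Detecting the gain

Fix $K\ge2$ and put
$$H=\frac{k}{K+k}=\sum_{l\ge1}H_l\zeta^l.$$
By (19), $|H|\le3$, so convolution with $(H_l)$ has norm at most $3$ on $\ell^2$. If a player observes $g=(X-U)/K$ for some input sequence $U$, then (17) is solved by $X=H*U$. This also holds for two-sided inputs that decay geometrically toward $-\infty$, since all the series converge absolutely.

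Let $\sigma(a)=\sum_{l\le a}H_l$, and define
$$\psi(p)=\frac54\sum_{j\ge1}\Big(-\frac14\Big)^{j-1}\sigma(jp),\qquad \Psi(s)=\frac1s\sum_{s\le p<2s}\psi(p).$$

**Lemma 12.** *We have*
$$|\Psi(s)|\lesssim1,\qquad |\Psi(s)|^2\lesssim\frac{1+\Gamma(s)}K,\qquad |1-\Psi(s)|^2\lesssim\frac K{\Gamma(s)}.$$

**Proof.** Let $G$ be analytic in the disc, with $|G|^2\le V$ for a harmonic function $V$. Let $\sigma_G(l)$ be the Taylor coefficients of $G/(1-\zeta)$, and put $\varrho=e^{-1/(2s)}$. The formulas of Parseval and Poisson give
$$(1-\varrho^2)\sum_l|\sigma_G(l)|^2\varrho^{2l}=\frac1{2\pi}\int_0^{2\pi}|G(\varrho e^{\mathrm it})|^2\,\frac{1-\varrho^2}{|1-\varrho e^{\mathrm it}|^2}\,dt\le V(e^{-1/s}).$$
So the average of $|\sigma_G(jp)|$ over $s\le p<2s$ is $\lesssim e^jV(e^{-1/s})^{1/2}$. This is summable against $4^{-j}$.

Put $K'=K-1$. By (19),
$$|H|^2\le9,\qquad |H|^2\le2\operatorname{Re}\frac h{K'+h}+\frac2{K'^2},\qquad |1-H|^2\le4\operatorname{Re}\frac{K'}{K'+h}.$$
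These three harmonic majorants give the three claims. For the last, note that $\sigma_{1-H}=1-\sigma$ and that the coefficients defining $\psi$ sum to one. ∎

### C.3 A resonant game

Put $R=\lfloor B^{1/10}\rfloor$, and let $A$ be the sum of $1/\nu$ over the odd integers $1\le\nu\le R$. For large $B$ we have $\log B\lesssim A\le R$.

**Lemma 13.** *There is an absolute constant $C_1$ such that, for every $K\ge2$,*
$$|\Psi(s)-\Psi(s')|\le C_1/A\qquad\text{whenever }R^4\le s\le s'\le Rs.$$

**Proof.** *Step 1: the clocks.* Put
$$m=\lceil s/R^4\rceil,\qquad w=2Rs,\qquad P=w+mB.$$
Then $m/s\le2R^{-4}$, $w/m\le2R^5$, and $w/P\le2R^{-5}$.

For $s\le p<2s'$, define a $P$-periodic clock with $p$ updates in $(0,P]$. It has $t=p-m$ *fast* updates, at the times $\lceil aw/t\rceil$ for $1\le a\le t$. It has $m$ *slow* updates, at the times $w+qB$ for $1\le q\le m$. Since $p/2\le t\le w$ and $w/t\le4R$, all gaps lie between $1$ and $B$.

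*Step 2: the input.* Let
$$\tilde u(n)=\sum_{\substack{1\le\nu\le R\\ \nu\text{ odd}}}\frac{\cos(\pi\nu n/P)}{\nu},\qquad u(n)=4^{n/P}\tilde u(n).$$
Then $u(n+P)=-4u(n)$. Also, $|u|\le4A$ on $[0,P]$, and $|u-A|\lesssim Rw/P\lesssim R^{-4}$ on $[0,w]$.

Let $U(a)$, $a\in\mathbb Z$, be the samples of $u$ along clock $p$, with $a=1,\dots,p$ falling in $(0,P]$. Put $X=H*U$. Let $x_p(n)$ be the corresponding trajectory in global time: it equals $X(a)$ after update $a-1$, up to and including the time of update $a$. Then $x_p(n+P)=-4x_p(n)$.

Let $y$ be the average of $x_p$ over $s\le p<2s$, minus its average over $s'\le p<2s'$. With $\delta=\Psi(s)-\Psi(s')$, we claim that
$$\frac1P\sum_{n=1}^P|y(n)-A\delta|\lesssim\frac1R. \tag{21}$$

*Step 3: proof of (21).* We have $\sum_{a\le p}X(a)^2\le9\sum_{a\le p}U(a)^2\lesssim A^2p$. Hence $\sum_{n=1}^w|x_p(n)|\lesssim Aw$. Since $|\delta|\lesssim1$, the times $n\le w$ contribute $\lesssim Aw/P\lesssim1/R$ to (21).

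The remaining times form $m$ intervals of length $B$, on which $x_p$ takes the values
$$X(t+q)=\sum_{l\ge1}H_l\,U(t+q-l),\qquad 1\le q\le m.$$
If we replace $U(t+q-l)$ by $A(-\frac14)^{j-1}$ for $(j-1)p<l\le jp$, this sum becomes $A\psi(p)$. The error made by the replacement has three parts.

(i) *Slow samples in the current period*, with lags $1\le l<q$. Their contribution does not depend on $p$, so it cancels in $y$.

(ii) *Slow samples $j\ge1$ periods earlier*, with lags $jp+l$ for $q-m\le l<q$. Their contribution is $(-\frac14)^j\xi(jp)$, where
$$\xi(a)=\sum_{l=q-m}^{q-1}H_{a+l}E(l),\qquad E(l)=u\big(w+(q-l)B\big)+\begin{cases}-A,&l\ge1,\\ 4A,&l\le0,\end{cases}$$
and $H_l=0$ for $l\le0$. The sequence $\xi$ does not depend on $p$, and $\|\xi\|_{\ell^2}\lesssim A\sqrt m$. So the average of $|\xi(jp)|$ over either range of $p$ is $\lesssim A\sqrt{m/s}\lesssim1/R$.

(iii) *Fast samples.* Let $U^{\rm err}$ equal $U-A(-\frac14)^j$ at the fast samples $j\ge0$ periods before the current one, and zero elsewhere. This sequence does not depend on $q$, and $\|U^{\rm err}\|_{\ell^2}\lesssim R^{-4}\sqrt p$. Its contribution is $(H*U^{\rm err})(t+q)$. The absolute value of this contribution, averaged over $q$, is $\lesssim R^{-4}\sqrt{w/m}\lesssim1/R$.

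This proves (21).

*Step 4: closing the loop.* The sequence $\tilde y(n)=4^{-n/P}y(n)$ satisfies $\tilde y(n+P)=-\tilde y(n)$. By (21), its normalized Fourier coefficient on $\mathbb Z_{2P}$ at an odd frequency $\nu$ is
$$\frac{A\delta}P\sum_{n=1}^P\eta^n+O(1/R),\qquad \eta=e^{-(\ln4+\mathrm i\pi\nu)/P}.$$
Since $\eta^P=-\frac14$ and $|1-\eta|\lesssim|\nu|/P$, the geometric sum has modulus $\gtrsim P/|\nu|$.

Suppose that $A|\delta|>C_1$, with $C_1$ large. Then the coefficient has modulus at least $1/|\nu|$ for all odd $|\nu|\le R$. The coefficients of $\tilde u$ equal $1/(2|\nu|)$ at these frequencies and vanish elsewhere. So there is a real circulant matrix $\mathbf N_0$ with
$$\mathbf N_0\tilde y=\tilde u,\qquad\|\mathbf N_0\|\le\tfrac12.$$

At each position $o\in\mathbb Z_{2P}$, place two groups of $ss'$ players. The first contains each type $p\in[s,2s)$ equally often, and the second does the same for $[s',2s')$. A player of type $p$ at position $o$ updates at time $n$ when $n+o$ belongs to clock $p$.

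Let $\mathbf N$ be the linear map that takes the difference of the two group means at each position, applies $\mathbf N_0$, and gives the $o$-th entry to every player at position $o$. Then
$$\|\mathbf N\|^2\le\frac2{ss'}\cdot\frac14\cdot2ss'=1.$$
Hence $\mathbf C=(\mathbf I-\mathbf N)/K$ is admissible.

Give a player of type $p$ at position $o$ the trajectory $4^{-o/P}x_p(n+o)$. The difference of the group means is $4^{n/P}\tilde y(n+o)$. Since $\mathbf N_0$ commutes with shifts, this player's entry of $\mathbf Nx$ is $4^{-o/P}u(n+o)$. We therefore have a nonzero two-sided solution of (17) with $g=\mathbf Cx$. It satisfies $x(n+2P)=16\,x(n)$, contradicting Lemma 11. ∎

### C.4 Conclusion of the proof

Put $J=\lfloor A/(4C_1)\rfloor$, so that $J\gtrsim\log B$ for large $B$. Let $R^4\le s\le s'\le R^Js$. Choose $K=C_2(1+\Gamma(s))$, where $C_2$ is a large absolute constant.

Lemma 12 gives $|\Psi(s)|\le\frac14$. At most $J$ applications of Lemma 13 then give $|\Psi(s')|\le\frac12$. By the last bound in Lemma 12, $\Gamma(s')\lesssim K$. Thus, for an absolute constant $C_3>1$,
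$$1+\Gamma(s')\le C_3\,(1+\Gamma(s)).$$

For $\kappa\ge B$ and $B$ large, (20) implies $T^2>R^4$. Iterating the last inequality from $R^4$ to $T^2$ and using (20), we get
$$\frac\kappa{22}\le4R^4\,C_3^{\,1+2\ln T/(J\ln R)}.$$
Since $R^4\le\kappa^{2/5}$, this gives $\ln T\gtrsim J\,\ln R\,\ln\kappa\gtrsim\log^2B\,\ln\kappa$ for large $B$. ∎
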